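\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Beyond the Brill-Noether curve]{Stable Bundles Beyond the Brill-Noether Curve}
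\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a general curve of large genus $g$, the Brill-Noether number predicts that a stable bundle with $\lambda$ independent sections per unit of rank has slope at least about $(1-\frac1\lambda)g$. For line bundles this is a theorem. We show that in higher rank the prediction is wrong by a positive multiple of $g$ for every $\lambda>1$, with the possible exception of $\lambda=2$, the value addressed by Mercat's conjecture. For example, every curve of large genus carries a stable bundle of some rank $n$ with $3n$ independent sections and slope at most $(\frac58+o(1))g$, although a general curve has no net of degree less than $\frac23g$. The bundles are obtained from norms of vector bundles along a pencil of nearly minimal degree.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge4$. The first question of Brill-Noether theory is how small the degree of a bundle on $C$ can be when the number of its sections is prescribed. For line bundles the answer is recorded by the gonality sequence, whose $r$-th term $d_r$ is the least degree of a line bundle with $r+1$ independent sections. If $C$ is general, the Brill-Noether theorem gives
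\begin{equation}\label{eqdr}
d_r=g-\left[\frac g{r+1}\right]+r .
\end{equation}

For a stable bundle $E$ of rank $n$ and degree $d$ with $k$ independent sections, the corresponding prediction comes from the Brill-Noether number
$$
\beta(n,d,k)=n^2(g-1)+1-k\big(k-d+n(g-1)\big).
$$
Following \cite{bgn,bmno}, one plots $\lambda=\frac kn$ against the slope $\mu=\frac dn$. The resulting picture is the \emph{Brill-Noether map}, and stable bundles are expected to lie below the \emph{Brill-Noether curve} $\lambda(\lambda-\mu+g-1)=g-1$. For fixed $\lambda>1$ and large $g$ this means
\begin{equation}\label{eqbn}
\mu\ge\Big(1-\frac1\lambda\Big)g+O(1),
\end{equation}
in agreement with \eqref{eqdr}. The problem of finding the true boundary of the map was posed by Mercat (see \cite[Section 3]{n}). The same boundary appears in the study of stability conditions on coherent systems \cite{fn}.

Large regions below the Brill-Noether curve are known to be occupied \cite{t,m1,bmno}. It is also known that the curve is not an exact bound. Stable bundles with $\beta<0$ exist on general curves, notably in rank $2$ with canonical determinant \cite{bef,mu}; for further examples see \cite{m1,bn}. To our knowledge, however, the slope in all such examples falls short of the predicted value by only $o(g)$. They are therefore compatible with \eqref{eqbn} being correct to leading order.

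Lange and Newstead \cite{ln} approached the question through Clifford indices. Their index $\gamma_n'$ is the minimum of $\mu(E)-2\frac{h^0(E)}n+2$ over semistable bundles of rank $n$ with $h^0(E)\ge2n$ and $\mu(E)\le g-1$. They singled out the equality of $\gamma_n'$ with the classical Clifford index as the main content of a conjecture of Mercat \cite{m2}. On a general curve this equality implies that a semistable bundle with $\lambda\ge2$ has slope at least $d_1$, which gives \eqref{eqbn} for $\lambda=2$. The conjecture holds for general curves in rank $2$ \cite{bf}. It fails for general curves of genus $9$ and $11$ \cite{lmn} and for many curves on K3 surfaces \cite{fo,fel}. In \cite[Section 9]{ln} it is pointed out that a failure would be interesting because it would reveal geometry which line bundles do not see.

In this paper we find such geometry on every curve of large genus, and for every $\lambda>1$ other than $2$. Define
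$$
\mu_\lambda(C):=\inf\{\mu(E)\;|\;E\text{ stable},\ h^0(E)\ge\lambda\rk E\}.
$$
For $\lambda>2$ put
$$
c(\lambda):=\max\left\{\frac{(\lambda-j)(2j-\lambda)}{2j^2\lambda}\;\Big|\;j\in\mathbb Z,\ \frac\lambda2<j<\lambda\right\},
$$
and for $1<\lambda<2$ put $c(\lambda):=(\lambda-1)\,c\big(\frac\lambda{\lambda-1}\big)$. In both cases $c(\lambda)>0$. Our main result is the following.

\medskip
\noindent{\bf Theorem \ref{main}.}
\emph{Let $\lambda>1$, $\lambda\ne2$, and let $\varepsilon>0$. Every curve $C$ of sufficiently large genus $g$ satisfies
$$
\mu_\lambda(C)\le\Big(1-\frac1\lambda-c(\lambda)+\varepsilon\Big)g.
$$}

\noindent Thus the analogue of Mercat's conjecture for $d_r$ fails on general curves for every $r\ge2$, by an amount proportional to $g$ (Corollary \ref{corgon}). For instance $\mu_3(C)\le(\frac58+\varepsilon)g$, whereas $d_2>\frac23g$. In terms of the slope, the result reads as follows.

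\medskip
\noindent{\bf Corollary \ref{cormap}.}
\emph{Let $0<t<2$ with $t\ne\frac12,1,\frac32$. There is a constant $c>0$ such that every curve of sufficiently large genus $g$ carries a stable bundle $E$, of some rank $n$ and degree $d$, with
$$
|\mu(E)-tg|\le2\quad\text{and}\quad\beta\big(n,d,h^0(E)\big)\le-c\,n^2g.
$$}

\noindent So the Brill-Noether curve does not describe the map of a general curve even asymptotically. We obtain nothing new for $\lambda=2$, and we do not claim that $c(\lambda)$ is best possible.

The construction starts from a cover $\pi:C\ra\PP^1$ of degree $N$ and a bundle $F$ of rank $j\ge2$ on $C$ which is a small modification of the trivial bundle. The norm of $F$ is a bundle on $\PP^1$ whose general fibre is $\bigotimes_{\pi(x)=t}F_x$. Contracting the factor $F_x$ turns each section of a twist of the norm into $j$ sections of a bundle on $C$. Provided that the norm is nearly balanced, this leads to stable bundles with $\lambda$ sections per unit of rank and slope at most about
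\begin{equation}\label{eqline}
\Big(1-\frac1j\Big)g+\frac{\lambda-j}{j^2}\,N .
\end{equation}
For $N=g$ this is the tangent at $\lambda=j$ to the hyperbola $\mu=(1-\frac1\lambda)g$. Every curve, however, has a pencil of degree about $\frac g2$. For such a pencil \eqref{eqline} is the chord joining the points $\lambda=j$ and $\lambda=2j$ of the hyperbola, and this chord lies on the unexpected side.

The paper is arranged as follows. Section 2 contains a criterion which produces stable bundles from a generated bundle whose sections are almost evenly distributed, and a companion statement for the dual span. In Section 3 we define norms and compute their slopes. The key step is in Section 4, where we prove that for a general pencil of degree one more than the genus, and a suitable $F$, a twist of the norm is trivial up to a very small proportion of its rank (Theorem \ref{block}). In Section 5 we glue two such pencils and smooth the result to a general pencil of degree about $\frac g2$. The main theorem is deduced in Section 6, and Section 7 lists some problems.

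Several ingredients have earlier sources. The norm is a case of Ferrand's functor \cite{fe}. For trivial $F$ its summands are the bundles attached to partitions by Castryck, Vermeulen and Zhao \cite{cvz}. Degenerations of covers were used to prove balancedness of other natural bundles by Bujokas and Patel \cite{bp}. The count in Lemma \ref{count} is a variant of the computations of Tevelev degrees in \cite{cps,fl,gr,li}; it approximates the number $j^q$ of maximal line subbundles of a general bundle of rank $j$ in genus $q$ (see \cite{o}). The idea of testing semistability by the vanishing of cohomology goes back to Faltings \cite{fa}.

We work over an algebraically closed field of characteristic $0$. Curves are smooth, connected and projective unless we say otherwise, and $\PP(V)$ is the space of lines in $V$.

\section{The invariants $\mu_\lambda$}

If a semistable bundle $E$ satisfies $h^0(E)\ge\lambda\rk E$, then so does one of its Jordan-H\"older factors. Hence ``stable'' may be replaced by ``semistable'' in the definition of $\mu_\lambda(C)$.

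By a \emph{generic curve} of genus $g$ we mean a curve, over an algebraically closed extension of the ground field, whose moduli point lies over the generic point of $M_g$.

\begin{lem}\label{special}
If $C'$ is a generic curve of genus $g$, then $\mu_\lambda(C)\le\mu_\lambda(C')$ for every curve $C$ of genus $g$.
\end{lem}

\begin{proof}
Given $n,d,k$, the curves carrying a semistable bundle of rank $n$ and degree $d$ with $h^0\ge k$ form a closed subset of $M_g$. This follows from the existence of semistable limits \cite{la} and the semicontinuity of $h^0$.
\end{proof}

\begin{lem}\label{extract}
Let $G\ne0$ be a generated bundle with $\mu(G)\le\mu$, and let $\varepsilon\ge0$. Suppose that every quotient bundle $G'$ of $G$ satisfies
$$
h^0(G')\ge\lambda\rk G'-\varepsilon\rk G .
$$
Then there is a stable bundle $E$ with $\mu(E)\le\mu+1$ and $\frac{h^0(E)}{\rk E}\ge\lambda-\varepsilon(\mu+1)$.
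\end{lem}

\begin{proof}
Let $G_+\subset G$ be the part of the Harder-Narasimhan filtration with slopes greater than $\mu+1$, and put $G'=G/G_+$. As $G'$ is generated, $\deg G'\ge0$. So $(\mu+1)\rk G_+\le\mu\rk G$, that is, $\rk G\le(\mu+1)\rk G'$. The hypothesis now gives $h^0(G')\ge(\lambda-\varepsilon(\mu+1))\rk G'$. The bundle $G'$ has a filtration with stable factors of slope at most $\mu+1$, and one of these factors satisfies the same inequality.
\end{proof}

Given a homomorphism $V\otimes\cO_C\ra E$ and a subspace $V'\subset V$, we write $r(V')$ for the rank of the image of $V'\otimes\cO_C$. The map $V\ra H^0(E)$ need not be injective.

\begin{prop}\label{criterion}
Let $\lambda>1$ and $\varepsilon\ge0$. Let $V\otimes\cO_C\ra E$ be a surjection onto a bundle of rank $n\ge1$ and slope $\mu$ such that
\begin{equation}\label{eqcrit}
\dim V\ge\lambda n\quad\text{and}\quad\dim V'\le\lambda\,r(V')+\varepsilon n\ \text{ for all }V'\subset V .
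\end{equation}
Put $\mu^*=\frac\mu{\lambda-1}$. Then there are stable bundles $E_1$ and $E_2$ on $C$ with
\begin{align*}
\mu(E_1)&\le\mu+1, & \frac{h^0(E_1)}{\rk E_1}&\ge\lambda-\varepsilon(\mu+1),\\
\mu(E_2)&\le\mu^*+1, & \frac{h^0(E_2)}{\rk E_2}&\ge\frac\lambda{\lambda-1}-\frac{\varepsilon(\mu^*+1)}{(\lambda-1)^2}.
\end{align*}
\end{prop}

\begin{proof}
Let $G'$ be a quotient bundle of $E$ and let $V'$ be the kernel of $V\ra H^0(G')$. Then $r(V')\le n-\rk G'$, so
$$
h^0(G')\ge\dim V-\dim V'\ge\lambda\rk G'-\varepsilon n .
$$
Lemma \ref{extract} provides $E_1$.

For $E_2$ we use the dual span \cite{bu}. Let $M$ be the kernel of $V\otimes\cO_C\ra E$. Then $M^*$ is generated, $\rk M\ge(\lambda-1)n$ and $\mu(M^*)\le\mu^*$. A quotient bundle of $M^*$ is the dual of a subbundle $M'\subset M$. Let $V'\subset V$ be the smallest subspace with $M'\subset V'\otimes\cO_C$. By minimality $h^0(M'^*)\ge\dim V'$, and clearly $r(V')\le\dim V'-\rk M'$. Substituting in \eqref{eqcrit}, we find
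$$
h^0(M'^*)\ge\dim V'\ge\frac{\lambda\rk M'-\varepsilon n}{\lambda-1}\ge\frac\lambda{\lambda-1}\rk M'-\frac\varepsilon{(\lambda-1)^2}\rk M .
$$
Now apply Lemma \ref{extract} to $M^*$.
\end{proof}

\section{Norms}

From now on $U$ denotes a vector space of dimension $j\ge2$.

Let $\pi:C\ra\PP^1$ be a \emph{simple} cover of degree $N\ge2$, meaning that every fibre has at least $N-1$ points, and let $b$ be the number of its branch points. Let $X$ be the closure, in the $N$-fold fibre power of $C$, of the set of orderings of unramified fibres. We have projections $p_1,\ldots,p_N:X\ra C$ and $\sigma:X\ra\PP^1$. Locally over a branch point, $X$ consists of $\frac{N!}2$ disjoint copies of the double cover $t=z^2$. The monodromy group of $\pi$ is transitive and generated by transpositions, so it is $\fS_N$. Thus $X$ is a smooth connected curve, $\sigma$ is Galois with group $\fS_N$ and $p_1$ is Galois with group $\fS_{N-1}$.

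For a vector bundle $F$ on $C$ we define the \emph{norm} and the \emph{partial norm}
$$
\Nm F:=\Big(\sigma_*\bigotimes_{i=1}^Np_i^*F\Big)^{\fS_N},\qquad
\Nm'F:=\Big(p_{1*}\bigotimes_{i=2}^Np_i^*F\Big)^{\fS_{N-1}} .
$$
These are bundles on $\PP^1$ and on $C$ respectively, and they are functorial in $F$. If $t=\pi(x)$ is not a branch point, then
$$
(\Nm F)_t=\bigotimes_{\pi(y)=t}F_y,\qquad(\Nm'F)_x=\bigotimes_{\pi(y)=t,\ y\ne x}F_y .
$$
The norm of a line bundle is the usual one, and has the same degree. If $F$ has rank $j$ and is identified with $U\otimes\cO$ near a ramified fibre, then \'etale locally
\begin{equation}\label{eqlocal}
\Nm F=\big(S^2U\otimes\cO\ \oplus\ z\cdot\textstyle\bigwedge^2U\otimes\cO\big)\otimes U^{\otimes(N-2)} .
\end{equation}
Since $\fS_N$-invariants are $\fS_{N-1}$-invariants, $\Nm F$ is a subsheaf of $\pi_*(F\otimes\Nm'F)$. By adjunction we obtain a homomorphism
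\begin{equation}\label{eqadj}
\pi^*\Nm F\ra F\otimes\Nm'F ,
\end{equation}
which is the obvious isomorphism on unramified fibres.

\begin{lem}\label{slope}
Let $F$ be a bundle of rank $j$ on $C$.

\emph{(a)} $\mu(\Nm F)=\mu(F)-\frac b4\big(1-\frac1j\big)$.

\emph{(b)} $\mu(\Nm'F)=N\mu(\Nm F)-\mu(F)+\frac b2\big(1-\frac1j\big)$.

\emph{(c)} If $F\subset U\otimes\cO_C$ has colength $\ell$, then every line bundle summand of $\Nm F$ has degree at least $-\ell-\frac b2$.
\end{lem}

\begin{proof}
(a): The bundle $\bigotimes p_i^*F$ has slope $N!\,\mu(F)$. By \eqref{eqlocal}, its subsheaf $\sigma^*\Nm F$ has colength $\binom j2j^{N-2}$ at each of the $\frac{bN!}2$ ramification points of $\sigma$, and there is no other difference between the two. Dividing by the rank $j^N$ and by $\deg\sigma=N!$ gives the formula.

(b): The ramification points of $p_1$ are those of $\sigma$ whose stabiliser lies in $\fS_{N-1}$. They form a proportion $\frac{N-2}N$ of the total. The same computation therefore gives
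$$
\mu(\Nm'F)=(N-1)\mu(F)-\frac{b(N-2)}4\Big(1-\frac1j\Big),
$$
which is the assertion by (a).

(c): There is an effective divisor $\Gamma$ of degree $\ell$ with $U\otimes\cO(-\Gamma)\subset F$. If $R$ is the ramification divisor of $\sigma$, then $\sigma^*\Nm F$ contains $U^{\otimes N}\otimes\cO(-R-\sum p_i^*\Gamma)$ as a subsheaf of full rank. Hence every quotient line bundle of $\sigma^*\Nm F$ has degree at least $-N!(\ell+\frac b2)$.
\end{proof}

\begin{rem}\label{family}
The definitions also make sense in the following situation. Let $\cB\ra T$ be a family of nodal curves. Let $\cC\ra\cB$ be a finite cover, with possibly disconnected fibres over $T$, which is \'etale except for simple branching along disjoint sections contained in the smooth locus. The local description \eqref{eqlocal} is unchanged. It shows that $\Nm F$, $\Nm'F$ and \eqref{eqadj} commute with base change on $T$ and with restriction to a component of a fibre of $\cB$. The norm for a disjoint union of covers is the tensor product of the norms.
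\end{rem}

\section{Pencils of degree $q+1$ in genus $q$}

In this section $C$ has genus $q$. A line subbundle $\xi\subset F$ gives a homomorphism $\Nm\xi\ra\Nm F$. We shall choose $F$ so that these homomorphisms span almost all of a fibre of $\Nm F$.

Call a line subbundle $\xi\subset F$ \emph{rigid} if
$$
H^0(\xi^{-1}\otimes F/\xi)=H^1(\xi^{-1}\otimes F/\xi)=0.
$$
By Riemann-Roch, all rigid line subbundles of $F$ have the same degree.

\begin{lem}\label{indep}
Let $F$ be a bundle of rank $j$ on $C$, and let $D=x_1+\cdots+x_q$ be a reduced divisor with $h^1(\cO(D))=0$. As $\xi$ runs through the rigid line subbundles of $F$, the lines
$$
\xi_{x_1}\otimes\cdots\otimes\xi_{x_q}\subset F_{x_1}\otimes\cdots\otimes F_{x_q}
$$
are linearly independent.
\end{lem}

\begin{proof}
Fix a rigid subbundle $\xi_0$. It suffices to find a multilinear form which is non-zero on the line belonging to $\xi_0$ and zero on all the others. After twisting $F$ we may assume that $\xi_0=\cO_C$. Then $\chi(F/\xi)=0$ for every rigid $\xi$, and $F/\xi_0$ has no cohomology. In particular $h^0(F)=1$. The sequence
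$$
0\ra\cO(D)\ra F(D)\ra(F/\xi_0)(D)\ra0
$$
gives $h^1(F(D))=0$ and $h^0(F(D))=1+q(j-1)$. So the image $\Lambda$ of $H^0(F(D))$ in $F(D)|_D$ has dimension $q(j-1)$. For rigid $\xi$, consider the map
$$
\varphi_\xi:\Lambda\ra(F/\xi)(D)|_D
$$
between spaces of the same dimension.

The map $\varphi_{\xi_0}$ is surjective, because $H^1(\cO(D))=0$ and $H^1(F/\xi_0)=0$. If $\xi\ne\xi_0$, then $\xi_0\ra F/\xi$ is non-zero, so $h^1(F/\xi)=h^0(F/\xi)>0$. On the other hand $H^1((F/\xi)(D))=0$, as this is a quotient of $H^1(F(D))$. Hence $H^0((F/\xi)(D))\ra(F/\xi)(D)|_D$ is not surjective, and neither is $\varphi_\xi$.

Identify $F(D)|_D$ with $\bigoplus F_{x_i}$ by trivialising $\cO(D)|_D$, and let $\omega$ generate $\bigwedge^{q(j-1)}\Lambda$. The multilinear form $(v_1,\ldots,v_q)\mapsto\omega\wedge v_1\wedge\cdots\wedge v_q$ is non-zero on $\bigotimes\xi_{x_i}$ precisely when $\varphi_\xi$ is an isomorphism.
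\end{proof}

For a partition $\nu=(\nu_1\ge\cdots\ge\nu_j\ge0)$ of $q$, let $f^\nu$ be the number of standard tableaux of shape $\nu$ and let $S_\nu U$ be the Schur module. Put
$$
I(q,m):=\sum_{\nu_j\ge m}f^\nu\dim S_\nu U .
$$

\begin{lem}\label{count}
Let $C$ be general and $x_0\in C$. Let $m\ge1$ be an integer with $\rho:=q-jm>0$, and put
$$
d=q+j-1-m,\qquad\ell=\rho+j^2-j=jd-(j-1)q .
$$
Choose general points $y_1,\ldots,y_\ell\in C$ and general linear forms $\phi_1,\ldots,\phi_\ell$ on $U$. Let $F\subset U\otimes\cO_C$ be the subsheaf of sections $v$ with $\phi_i(v(y_i))=0$ for all $i$. Then, for general $u\in U$, the subsheaf $F_u\subset F$ of sections whose value at $x_0$ is a multiple of $u$ has at least $I(q,m)$ rigid line subbundles of degree $-d$ which are also subbundles of $U\otimes\cO_C$.
\end{lem}

\begin{proof}
By the Brill-Noether and Gieseker-Petri theorems \cite[Chapter V]{acgh}, the variety $G=G^{j-1}_d(C)$ of linear series is smooth and projective of pure dimension $\rho$, and $G^{j-1}_{d-1}(C)$ is empty or of dimension $\rho-j$. Let $\cL$ be the Poincar\'e bundle which is trivial on $\{x_0\}\times\Pic^dC$, and let $\cS$ be the corresponding tautological bundle of rank $j$ on $G$. Put $P=\PP(U\otimes\cS)$ and $\zeta=c_1(\cO_P(1))$. Then $P$ is smooth of dimension $\ell+j-1$.

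A point of $P$ consists of a series $(L,V)$ and a non-zero tensor $\tau\in U\otimes V$ up to scalars. It gives a homomorphism $\tau:L^{-1}\ra U\otimes\cO_C$. Let $P^\circ$ be the open subset where $\tau$ has rank $j$ as a tensor and $V$ has no base point. It is dense, since the series with a base point form a locus of dimension at most $\rho-j+1$. By the universal property of $G$, the scheme $P^\circ$ is the open subscheme of the Quot scheme which parametrises line subbundles of $U\otimes\cO_C$ of degree $-d$ contained in no proper constant subbundle.

The closed subset $P_0=\{\tau(x_0)=0\}$ has codimension at least $j$. Indeed, the series with a base point at $x_0$ have codimension at least $j$ in $G$, and over any other series $P_0$ has codimension $j$ in the fibre.

For $y\in C$ and $\phi\in U^*$, the expression $\phi(\tau(y))$ is a section of a line bundle on $P$ with numerical class $\zeta$. These sections have no common zero. Let $Y\subset P$ be the zero scheme of the $\ell$ sections $\phi_i(\tau(y_i))$. As the pairs $(y_i,\phi_i)$ are general,
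$$
\dim Y\le j-1,\qquad\dim(Y\setminus P^\circ)\le j-2,\qquad Y\cap P_0=\emptyset .
$$
Moreover $Y\cap P^\circ$ is smooth. This follows from generic smoothness, because the incidence variety in $P^\circ\times(C\times\PP(U^*))^\ell$ is a $(\PP^{j-2})^\ell$-bundle over $P^\circ\times C^\ell$.

Thus $\tau\mapsto[\tau(x_0)]$ is a morphism $Y\ra\PP(U)$, and its fibre $Y_u$ over a general point $[u]$ is finite, reduced and contained in $P^\circ$. This fibre is the zero scheme of $\dim P$ sections of line bundles of class $\zeta$, so it has $\zeta^{\dim P}$ points. Each point is a line subbundle $\xi$ of $U\otimes\cO_C$ contained in $F_u$, and hence a subbundle of $F_u$. The space $H^0(\xi^{-1}\otimes F_u/\xi)$ of first order deformations of $\xi$ inside $F_u$ injects into the tangent space of $Y_u$, so it is zero. Since $\deg F_u=-\ell-j+1$, we also have
$$
\chi(\xi^{-1}\otimes F_u/\xi)=-\ell-j+1+jd+(j-1)(1-q)=0 .
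$$
Hence $\xi$ is rigid.

It remains to show that $\zeta^{\dim P}=I(q,m)$. Write $s_\alpha$ for the Schur polynomial in the Chern roots of a bundle. Pushing forward to $G$ and applying Cauchy's formula gives
\begin{equation}\label{eqcauchy}
\zeta^{\dim P}=\int_Gs_{(\rho)}(U^*\otimes\cS^*)=\sum_{|\alpha|=\rho}\dim S_\alpha U\int_Gs_\alpha(\cS^*),
\end{equation}
where $\alpha$ has at most $j$ parts. Let $\Gamma$ be an effective divisor of large degree $e$, and let $\mathcal A$ and $\mathcal A'$ be the direct images on $\Pic^dC$ of $\cL(\Gamma)$ and $\cL(\Gamma)|_\Gamma$. They have ranks $a=d+e+1-q$ and $e$, and numerically $c(\mathcal A)=\exp(-\theta)$ and $c(\mathcal A')=1$, where $\theta$ is the class of the theta divisor \cite[Chapter VII]{acgh}. In the Grassmann bundle of $j$-planes in $\mathcal A$, the variety $G$ is the zero scheme of a regular section of $\cS^*\otimes\mathcal A'$. Its class is therefore $c_j(\cS^*)^e$, and
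$$
s_\alpha(\cS^*)\,c_j(\cS^*)^e=s_{\alpha+(e^j)}(\cS^*).
$$
The push-forward of $s_\beta(\cS^*)$ from the Grassmann bundle is $s_{\beta-((a-j)^j)}(\mathcal A^*)$ \cite[Chapter 4]{fp}, and $e-a+j=m$. With $\nu=\alpha+(m^j)$, the Jacobi-Trudi formula and the determinantal formula for $f^\nu$ now give
$$
\int_Gs_\alpha(\cS^*)=\int_{\Pic^dC}s_\nu(\mathcal A^*)=q!\,\det\left(\frac1{(\nu_i-i+i')!}\right)_{1\le i,i'\le j}=f^\nu .
$$
Since $\dim S_\alpha U=\dim S_\nu U$, the sum \eqref{eqcauchy} equals $I(q,m)$.
\end{proof}

\begin{theorem}\label{block}
For fixed $j$ and all sufficiently large $q$, there exist a curve $C$ of genus $q$, a simple cover $\pi:C\ra\PP^1$ of degree $q+1$, a subsheaf $F\subset U\otimes\cO_C$ and an integer $d>0$ with the following properties.

\emph{(a)} $F$ is defined by one linear condition at each of $\ell\le jq^{2/3}+j^2$ distinct points.

\emph{(b)} $(\Nm F)(d)$ has degree $0$.

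\emph{(c)} $h^0\big((\Nm F)(d-1)\big)\le\exp(-q^{1/3})\rk\Nm F$.
\end{theorem}

\begin{proof}
Let $C$ be general and let $L\in\Pic^{q+1}C$ be general. The line bundles which are special, or have a base point, or have the form $\cO(3x+D')$ or $\cO(2x+2y+D')$ with $D'$ effective, lie in a subset of dimension at most $q-1$. So $|L|$ is a pencil and defines a simple cover $\pi$, with $b=4q$ branch points. Choose an unramified fibre $\pi^{-1}(t)=x_0+D$. Then $h^0(\cO(D))=1$, so $h^1(\cO(D))=0$.

Put $m=\big[\frac qj-q^{2/3}\big]$ and take $d$, $\ell$ and $F$ from Lemma \ref{count}, with the $y_i$ outside $\pi^{-1}(t)$. Then (a) holds. By Lemma \ref{slope} (a),
$$
\mu(\Nm F)=-\frac\ell j-q\Big(1-\frac1j\Big)=-d ,
$$
which is (b).

Let $u_1,\ldots,u_j$ be a general basis of $U$. Each of the line subbundles $\xi\subset F_{u_a}$ provided by Lemma \ref{count} gives a homomorphism $\cO(-d)\simeq\Nm\xi\ra\Nm F$. Its image in the fibre at $t$ is the line $u_a\otimes\bigotimes_{x\in D}\xi_x$. Since $F_{u_a}=F$ near $D$, Lemma \ref{indep} shows that these lines are independent for fixed $a$. As the $u_a$ form a basis, all of them together are independent. So, writing $(\Nm F)(d)=\bigoplus\cO(a_i)$, at least $jI(q,m)$ of the $j^{q+1}$ integers $a_i$ are non-negative. By Lemma \ref{slope} (c), all the $a_i$ are at least $-3q$ when $q$ is large. Their sum is zero, and therefore
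\begin{equation}\label{eqtail}
h^0\big((\Nm F)(d-1)\big)=\sum_{a_i>0}a_i=\sum_{a_i<0}|a_i|\le3qj\big(j^q-I(q,m)\big).
\end{equation}

By Schur-Weyl duality $\sum_\nu f^\nu\dim S_\nu U=j^q$. We have $f^\nu\le\frac{q!}{\nu_1!\cdots\nu_j!}$, and $\dim S_\nu U\le(q+1)^{j^2}$ by Weyl's formula. Hence $j^q-I(q,m)$ is at most $(q+1)^{j^2}$ times the number of words of length $q$ in $j$ letters in which a given letter occurs fewer than $m$ times. Hoeffding's inequality for the binomial distribution gives
$$
j^q-I(q,m)\le(q+1)^{j^2}\exp(-2q^{1/3})\,j^q .
$$
Together with \eqref{eqtail}, this proves (c) for large $q$.
\end{proof}

\section{Pencils of nearly minimal degree}

In this section we fix $j\ge2$ and a rational number $\lambda$ with $1<\lambda<j^2$. Implied constants depend only on $j$ and $\lambda$.

We first construct a model on $\PP^1$ which does not depend on $g$. It will be placed on a single sheet of the cover, where it both fixes the number of sections and forces the inequality \eqref{eqcrit}.

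\begin{lem}\label{model}
There exist vector spaces $W$ and $A$ of the same dimension $w$, with $v:=\lambda w$ an integer, a subsheaf $H\subset U\otimes W\otimes\cO_{\PP^1}$ of finite colength, an integer $e_0\ge0$, distinct points $t_1,\ldots,t_v$ near which $H=U\otimes W\otimes\cO$, and non-zero linear forms $a_1,\ldots,a_v$ on $A$, such that:

\emph{(a)} $\mu(H(e_0))=\frac\lambda{j^2}-1$;

\emph{(b)} the kernel $K_0$ of the surjection
$$
A\otimes U^*\otimes H(e_0)\ra\bigoplus_{i=1}^vW\otimes\cO(e_0)|_{t_i},
$$
given at $t_i$ by $a_i$ and the contraction of $U^*$ with $U$, is a direct sum of copies of $\cO(-1)$.
\end{lem}

\begin{proof}
Choose $w$ so that $\frac{\lambda w}j$ is an integer; this integer is less than $jw$. Let $V_0$ and $V_1$ be spaces of dimensions $\frac{\lambda w}j$ and $jw-\frac{\lambda w}j$. Take distinct points $t_i$, forms $a_i$ any $w$ of which are independent, and $e_0=v$. Let
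$$
\psi:V_0\otimes\cO\ \oplus\ V_1\otimes\cO(-1)\ra U\otimes W\otimes\cO(e_0)
$$
be a general homomorphism. Its values at $t_1,\ldots,t_v$ form a general $v$-tuple of linear maps, and in particular they are invertible. Define $H(e_0)$ to be the image of $\psi$. Then (a) holds.

The space $V_2=U^*\otimes V_0=H^0(U^*\otimes H(e_0))$ has dimension $v$, and the $\psi(t_i)$ induce a general $v$-tuple of linear maps $\psi_i:V_2\ra W$. We claim that
$$
(a_i\otimes\psi_i)_i:A\otimes V_2\ra W^{\oplus v}
$$
is an isomorphism. It is enough to check this for one tuple. Choose coordinates on $V_2$ indexed by $\mathbb Z/v$, and let $\psi_i$ be the projection onto the coordinates $i+1,\ldots,i+w$; this is possible because $w<v$. Each coordinate is used by exactly $w$ of the $\psi_i$. So the map is a direct sum of $v$ maps, each given by $w$ of the forms $a_i$, and these are isomorphisms.

It follows that $H^0(K_0)=H^1(K_0)=0$, which is equivalent to (b).
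\end{proof}

\begin{prop}\label{construct}
For all sufficiently large $g$, there exist a generic curve $C$ of genus $g$ and a surjection $V\otimes\cO_C\ra E$ onto a non-zero bundle, satisfying \eqref{eqcrit} with $\varepsilon=g^{-2}$, such that
$$
\mu(E)\le\Big(1-\frac3{2j}+\frac\lambda{2j^2}\Big)g+O(g^{2/3}).
$$
\end{prop}

\begin{proof}
Let $N$ be the integer with $\frac g2+1\le N<\frac g2+3$ for which $g-N$ is odd, and put
$$
q_1=N-1,\qquad q_2=\frac{g-N+1}2,\qquad b=4q_1+4q_2=2g+2N-2 .
$$
Note that $\frac g4-1\le q_2\le q_1$. For $i=1,2$, let $C_i\ra B_i\simeq\PP^1$, $F_i$ and $e_i$ be the cover, the sheaf and the integer given by Theorem \ref{block} for $q=q_i$. Let $B_0$ be a third projective line, carrying the data of Lemma \ref{model}. Put $Q=(U\otimes W\otimes\cO)/H$, and choose an effective divisor $Z\subset B_0$, disjoint from the $t_i$, such that $Q$ is an $\cO_Z$-module. Write the length of $Q$ as $\kappa jw$. Both $Z$ and $\kappa$ are independent of $g$.

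{\it Step 1: a reducible cover.} Attach $B_1$ and $B_2$ to $B_0$, at general points, to form a chain $B$. Consider the following covers of degree $N$:
\begin{itemize}
\item over $B_0$, the disjoint union of $N$ copies of $B_0$, one of which we call the \emph{first sheet};
\item over $B_1$, the curve $C_1$;
\item over $B_2$, the disjoint union of $C_2$ and $q_1-q_2$ copies of $B_2$.
\end{itemize}
Glue them by any bijections of the fibres over the two nodes. The result is a nodal curve, which is connected because $C_1$ meets all the copies of $B_0$. It is a cover of $B$ with $b$ simple branch points, and it is \'etale over the nodes.

{\it Step 2: smoothing.} Mark on $B$ the branch points and three further points of $B_0$. Let $T$ be the spectrum of the completed local ring of $\overline M_{0,b+3}$ at this stable pointed curve, and let $\cB\ra T$ be the universal curve. Our cover is an admissible cover which is unramified over the nodes. It therefore extends to a cover $\pi:\cC\ra\cB$ which is simply branched along the first $b$ marked sections and \'etale elsewhere \cite[Section 4]{hm}.

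The geometric generic fibre is a simple cover $C\ra\PP^1$, where $C$ is connected of genus $g$, and its branch points are generic. The Hurwitz space of such covers is irreducible, and it dominates $M_g$ since $N\ge\frac g2+1$ \cite[Chapter XXI]{acg}. Hence $C$ is a generic curve.

Every smooth point of the special fibre of $\cC\ra T$ lies on a section. Extend the points defining $F_1$ and $F_2$ to sections, and impose the same linear conditions along them. This defines a locally free subsheaf $F\subset U\otimes\cO_\cC$. It restricts to $F_i$ on $C_i$ and to $U\otimes\cO$ on the other components of the special fibre. On $C$ it has colength $O(g^{2/3})$.

In the same way, extend the points of the first sheet over $t_1,\ldots,t_v$ to sections $x_1,\ldots,x_v$ of $\cC\ra T$. Using local coordinates along sections, extend the embedding of $Z$ in the first sheet to an embedding $\iota:Z\times T\ra\cC$ over $T$. Then $\pi\iota$ is also a closed embedding, by Nakayama's lemma. Its image, the sections $\pi x_i$, the branch locus and the image of the support of $(U\otimes\cO)/F$ are as follows: the first two are disjoint from each other and from the last two, because this is so on the special fibre.

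{\it Step 3: the sheaves $\cV$ and $\cK$.} We use the norms of Remark \ref{family}. By \eqref{eqadj}, $(\pi\iota)^*\Nm F=U\otimes\iota^*\Nm'F$. So the quotient map $U\otimes W\otimes\cO_Z\ra Q$ induces a surjection
\begin{equation}\label{eqmod}
W\otimes\Nm F\ra(\pi\iota)_*\big(Q\otimes_{\cO_Z}\iota^*\Nm'F\big).
\end{equation}
Let $\cM$ be a line bundle on $\cB$ of degree $e_i$ on $B_i$ for $i=0,1,2$; a suitable sum of sections defines one. Let $\cV$ be the tensor product of $\cM$ with the kernel of \eqref{eqmod}, and put
$$
\cE=W\otimes\Nm'F\otimes\pi^*\cM,\qquad n_0=\rk\cE=wj^{N-1}.
$$
Composing \eqref{eqadj} with $F\subset U\otimes\cO$ and contracting, we obtain
$$
\gamma:\pi^*(U^*\otimes\cV)\ra\cE .
$$
This map is surjective along the sections $x_i$. Define $\cK$ by the exact sequence
\begin{equation}\label{eqK}
0\ra\cK\ra A\otimes U^*\otimes\cV\xrightarrow{\ (a_i\otimes x_i^*\gamma)_i\ }\bigoplus_{i=1}^v(\pi x_i)_*x_i^*\cE\ra0 .
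\end{equation}
The targets of \eqref{eqmod} and \eqref{eqK} are flat over $T$. Hence $\cV$ and $\cK$ are flat over $T$ and their formation commutes with base change. The rank of $\cK$ is $wj^2n_0$.

On $B_0$ we have $\cV=H(e_0)\otimes U^{\otimes(N-1)}$ and $\cK=K_0\otimes U^{\otimes(N-1)}$. On $B_i$, for $i=1,2$, both $\cV$ and $\cK$ are direct sums of copies of $(\Nm F_i)(e_i)$. By Lemma \ref{model} (b), a section of $\cK|_B$ vanishes on $B_0$, and hence at both nodes. Theorem \ref{block} (c) now gives
$$
h^0(\cK|_B)\le\eta wn_0,\qquad\text{where }\ \eta=2j^2\exp(-q_2^{1/3}).
$$
Note that $\eta$ tends to $0$ faster than any power of $\frac1g$.

From here on all sheaves are restricted to the geometric generic fibre. By semicontinuity, and by adding up degrees over the components of $B$,
\begin{equation}\label{eqgen}
h^0(\cK)\le\eta wn_0,\qquad\mu(\cV)=\frac\lambda{j^2}-1 .
\end{equation}

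{\it Step 4: sections.} Put $V=H^0(\PP^1,U^*\otimes\cV)$. Since $U^*\otimes\cV$ has rank $j^2n_0$, Riemann-Roch and \eqref{eqgen} give $\dim V\ge\lambda n_0$. The map $\gamma$ induces $V\otimes\cO_C\ra\cE$. Let $E$ be its image, and put $n=\rk E$.

Let $V'\subset V$ be a subspace. Its image in the fibre $\cE_{x_i}$ has dimension at most $r(V')$. Hence the map $A\otimes V'\ra\bigoplus\cE_{x_i}$ induced by \eqref{eqK} has rank at most $v\,r(V')$, and its kernel lies in $H^0(\cK)$. Dividing by $w$, we obtain
\begin{equation}\label{eqsub}
\dim V'\le\lambda\,r(V')+\eta n_0 .
\end{equation}
For $V'=V$ this gives $(1-\eta)n_0\le n\le n_0$. So \eqref{eqcrit} holds with $\varepsilon=g^{-2}$ when $g$ is large.

{\it Step 5: the slope.} Put $e=e_0+e_1+e_2$. By construction,
$$
\mu(\cV)=\mu(\Nm F)+e-\kappa,\qquad\mu(\cE)=\mu(\Nm'F)+Ne .
$$
Lemma \ref{slope} (b) and \eqref{eqgen} therefore give
\begin{equation}\label{eqmuE}
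\mu(\cE)=N\Big(\frac\lambda{j^2}-1\Big)+N\kappa-\mu(F)+(g+N-1)\Big(1-\frac1j\Big).
\end{equation}

Let $E_0\subset\cE$ be the image of $\gamma$; it has rank $n_0$. We show that passing to $E_0$ removes almost all of the term $N\kappa$. The scheme $\pi^{-1}(\pi\iota(Z))$ is the disjoint union of $\iota(Z)$ and $N-1$ other copies of $Z$. Let $Z'$ be one of the others. After trivialising $\cM$ there, we have
$$
\cE|_{Z'}=(U\otimes W\otimes\cO_Z)\otimes U^{\otimes(N-2)},
$$
where the first factor $U$ belongs to $\iota(Z)$. Along $Z'$, the map $\gamma$ contracts the factor of $\Nm F$ belonging to $Z'$, while \eqref{eqmod} involves only $W$ and the factor belonging to $\iota(Z)$. So $E_0$ maps to zero in the quotient $Q\otimes U^{\otimes(N-2)}$ of $\cE|_{Z'}$, which has length $\kappa n_0$. Hence $\mu(E_0)\le\mu(\cE)-(N-1)\kappa$. Substituting $N=\frac g2+O(1)$ and $\mu(F)=O(g^{2/3})$ in \eqref{eqmuE}, we find
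\begin{equation}\label{eqmuE0}
\mu(E_0)\le\Big(1-\frac3{2j}+\frac\lambda{2j^2}\Big)g+O(g^{2/3}).
\end{equation}

Finally we compare $E$ with $E_0$. The bundle $\cV$ contains $W\otimes(\Nm F)(e-\deg Z)$ as a subsheaf of full rank, and $e\ge0$. By Lemma \ref{slope} (c), the line bundle summands of $\cV$ have degree at least $-O(g)$. Thus $E_0/E$ is a quotient of a direct sum of line bundles of degree at least $-O(g^2)$ on $C$. Its rank is at most $\eta n_0$, so
$$
\deg E\le\deg E_0+O(g^2)\,\eta n_0 .
$$
Since $n\ge(1-\eta)n_0$, the bound \eqref{eqmuE0} holds for $E$ as well.
\end{proof}

\section{The Brill-Noether map}

\begin{prop}\label{lines}
Let $j\ge2$ be an integer, let $\lambda$ be a real number with $1<\lambda<j^2$, and let $\varepsilon>0$. Put
$$
m_j(\lambda)=1-\frac3{2j}+\frac\lambda{2j^2},\qquad\lambda^*=\frac\lambda{\lambda-1}.
$$
Every curve $C$ of sufficiently large genus $g$ satisfies
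$$
\mu_\lambda(C)\le\big(m_j(\lambda)+\varepsilon\big)g\quad\text{and}\quad\mu_{\lambda^*}(C)\le\Big(\frac{m_j(\lambda)}{\lambda-1}+\varepsilon\Big)g .
$$
\end{prop}

\begin{proof}
Choose a rational number $\lambda_1$ with $\lambda<\lambda_1<j^2$ and $m_j(\lambda_1)<m_j(\lambda)+\varepsilon$. Apply Propositions \ref{construct} and \ref{criterion} to $\lambda_1$. On a generic curve we obtain a stable bundle $E_1$ with
$$
\mu(E_1)\le m_j(\lambda_1)g+O(g^{2/3}),\qquad\frac{h^0(E_1)}{\rk E_1}\ge\lambda_1-O(g^{-1}).
$$
For large $g$ this proves the first inequality on that curve, and Lemma \ref{special} extends it to all curves.

For the second inequality take a rational number $\lambda_1>1$ slightly less than $\lambda$, so that $\frac{\lambda_1}{\lambda_1-1}>\lambda^*$, and use the bundle $E_2$ of Proposition \ref{criterion} in the same way.
\end{proof}

\begin{theorem}\label{main}
Let $\lambda>1$, $\lambda\ne2$, and let $\varepsilon>0$. Every curve $C$ of sufficiently large genus $g$ satisfies
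$$
\mu_\lambda(C)\le\Big(1-\frac1\lambda-c(\lambda)+\varepsilon\Big)g.
$$
\end{theorem}

\begin{proof}
Suppose first that $\lambda>2$. There is an integer $j$ with $\frac\lambda2<j<\lambda$, for example $j=\big[\frac\lambda2\big]+1$. Any such $j$ satisfies $j\ge2$ and $\lambda<2j\le j^2$, and
$$
m_j(\lambda)=1-\frac1\lambda-\frac{(\lambda-j)(2j-\lambda)}{2j^2\lambda}.
$$
So the assertion is the first inequality of Proposition \ref{lines}, for the best choice of $j$.

If $1<\lambda<2$, then $\lambda^*>2$ and $\lambda^{**}=\lambda$. The second inequality of Proposition \ref{lines}, applied to $\lambda^*$, gives the assertion because
$$
\frac1{\lambda^*-1}\Big(1-\frac1{\lambda^*}-c(\lambda^*)\Big)=1-\frac1\lambda-c(\lambda).
$$
\end{proof}

\begin{cor}\label{corgon}
Let $r\ge2$ and $0<c<c(r+1)$. A general curve of sufficiently large genus $g$ carries a stable bundle $E$ with
$$
h^0(E)\ge(r+1)\rk E\quad\text{and}\quad\mu(E)\le d_r-cg .
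$$
\end{cor}

\begin{proof}
By \eqref{eqdr}, $d_r\ge(1-\frac1{r+1})g$.
\end{proof}

The first values are $c(3)=\frac1{24}$ and $c(4)=\frac1{36}$.

\begin{cor}\label{cormap}
Let $0<t<2$ with $t\ne\frac12,1,\frac32$. There is a constant $c>0$ such that every curve of sufficiently large genus $g$ carries a stable bundle $E$, of some rank $n$ and degree $d$, with
$$
|\mu(E)-tg|\le2\quad\text{and}\quad\beta\big(n,d,h^0(E)\big)\le-c\,n^2g.
$$
\end{cor}

\begin{proof}
Suppose $t<1$ and put $\lambda_0=\frac1{1-t}$. Then $\lambda_0\ne2$, so $c(\lambda)$ is bounded below by a positive constant near $\lambda_0$. We can therefore choose $\lambda>\lambda_0$, $\lambda\ne2$, with $1-\frac1\lambda-c(\lambda)<t$. Theorem \ref{main} gives a stable bundle $E$ of some rank $n$ with $h^0(E)\ge\lambda n$ and $\mu(E)\le tg$. After twisting by an effective divisor we may assume that $\mu(E)>tg-1$. By Riemann-Roch, $h^1(E)\ge n(g-\mu(E))\ge(1-t)ng$. Hence
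$$
\beta\big(n,d,h^0(E)\big)\le n^2g-h^0(E)h^1(E)\le-\Big(\frac\lambda{\lambda_0}-1\Big)n^2g .
$$
For $t>1$, apply this to $2-t$ and replace $E$ by $K_C\otimes E^*$.
\end{proof}

\begin{rem}
For $t=1-\frac3{4j}$ with $j\ge2$, we have $m_j(\lambda)<t$ for all $\lambda<\frac{3j}2$. The proof then allows any $c<\frac18$. So at the slopes $\frac58g,\frac34g,\frac{13}{16}g,\ldots$ the product $h^0(E)h^1(E)$ exceeds the Brill-Noether bound by a factor as close to $\frac98$ as we wish.
\end{rem}

\section{Problems}

The chord for $j=2$ and its image under the dual span meet the hyperbola $\mu=(1-\frac1\lambda)g$ at the same point, namely $\lambda=2$, $\mu=\frac g2$. This is why our method says nothing about the indices $\gamma_n'$ themselves. A chord crossing $\lambda=2$ would require $1<j<2$.

\begin{pr}
Is $\mu_2(C)=(\frac12-o(1))g$ for a generic curve of genus $g$? More strongly, is $\inf_n\gamma_n'=(\frac12-o(1))g$?
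\end{pr}

A positive answer would make $\lambda=2$ the only value greater than $1$ for which \eqref{eqbn} is correct to leading order in all ranks.

\begin{pr}
For generic curves, does $\mu_\lambda(C)/g$ have a limit as $g\ra\infty$? If so, is it equal to $1-\frac1\lambda-c(\lambda)$ for $\lambda\ne2$?
\end{pr}

Our stable bundles are subquotients of bundles whose rank is of the order of $j^{g/2}$, and the proof gives no further information about their rank.

\begin{pr}
Given $0<c<\frac1{24}$, find the least rank $n$ of a stable bundle with $h^0\ge3n$ and slope at most $(\frac23-c)g$ on a generic curve of genus $g$.
\end{pr}

The modification $F\subset U\otimes\cO_C$ is responsible for the error term $O(g^{2/3})$ in Proposition \ref{construct}. To obtain results in a given genus, one would like to work with the trivial bundle instead.

\begin{pr}
Determine the splitting type of $\Nm(U\otimes\cO_C)$ for a general cover of degree $N$ and genus $g\ge N-1$.
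\end{pr}

\end{document}
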